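\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Qf}{\mathcal{Q}_{\rm f}}
\newcommand{\Qc}{\mathcal{Q}_{\rm c}}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bl}{\mathbf{l}}

\title[Undecidability of the inverse problem for amplitudes]{Undecidability of the inverse problem for two-particle amplitudes in two dimensions}
\author{Claude}
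\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The S-matrix bootstrap constrains two-particle amplitudes by analyticity, crossing symmetry and the unitarity inequality. It is shown that on two-dimensional Minkowski space, no algorithm decides which amplitudes with these properties come from a quantum field theory. For an explicit family of amplitudes, labelled by tuples of matrices with entries $0$ and $1$, the following two cases are recursively inseparable: the amplitude occurs in a local, asymptotically complete integrable model with finitely many particle species, or it occurs in no wedge-local theory at all. The proof rests on a model-independent analysis of scattering at large rapidity, which attaches commuting operators to any two species that do not scatter off each other. It is also shown that optimal linear bounds on factorizing S-matrices cannot be computed even approximately.
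\end{abstract}

\maketitle

\section{Introduction}

The S-matrix bootstrap studies quantum field theories through general properties of their two-particle amplitudes. In two spacetime dimensions, such an amplitude is a matrix-valued function of one rapidity variable. It is required to be analytic in a strip, crossing symmetric, and of norm at most one at physical energies. The last condition is an inequality because it leaves room for final states which are not being tracked. These requirements define a convex set, and optimization over this set has produced many bounds on masses and couplings \cite{PPTRV,Snowmass}.

Much less is known about the inverse problem of deciding which points of this set belong to a quantum field theory. Extremal amplitudes are often elastic but violate the Yang-Baxter equation \cite{CV,HPTRV}. C\'ordova and Vieira asked whether such amplitudes can occur in a theory, at least up to a small amount of particle production, and proposed to approach the question by adding multi-particle amplitudes to the bootstrap \cite{CV}. The natural goal of such a program is an effective list of conditions which is both necessary and sufficient.

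The existence results available so far concern elastic amplitudes which solve the Yang-Baxter equation. For these, wedge-local theories were constructed in \cite{LS}, and local observables were obtained in the scalar and diagonal cases \cite{L08,AL}. In the opposite direction, the Yang-Baxter equation has been derived from higher conservation laws \cite{SW,Parke}, and from the separating property of the vacuum in twisted Fock space models \cite{CL}. These results leave general inelastic amplitudes open.

In this article we show that the inverse problem is algorithmically unsolvable, so that the goal just described cannot be reached. The result does not depend on the precise definition of a quantum field theory. It holds for every class of theories which contains the local, asymptotically complete integrable models with finitely many species and is contained in the class of all wedge-local theories. Undecidability is known for other questions in mathematical physics, such as spectral gaps \cite{CPW}, supersymmetry breaking \cite{Tachikawa}, membership in sets of quantum correlations \cite{FMS,MIP}, and the realizability of local operations on a quantum field \cite{MSN}. To our knowledge, it has not been established before for scattering amplitudes.

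Our amplitudes involve three groups of particles $A$, $B$, $C$, of which the last two do not scatter off each other. The transmission of $A$ through $B$ and through $C$ is described by two families of matrices. We show that in any theory, these matrices are corners of two mutually commuting families of operators. Conversely, corners of commuting families of finite matrices occur in local integrable models. This links the inverse problem to the word problem for groups.

Section~\ref{sec:amplitudes} fixes the framework and introduces the amplitudes. The necessary condition is proved in Section~\ref{sec:transmission} by means of modular theory. The sufficient condition is proved in Section~\ref{sec:models}; it requires a modular nuclearity estimate for non-diagonal S-matrices. The undecidability result is Theorem~\ref{thm:main} in Section~\ref{sec:undecidable}. Section~\ref{sec:bounds} contains an explicit inequality which goes beyond the bootstrap axioms, and a proof that optimal bounds on factorizing S-matrices are uncomputable.

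\section{Two-particle amplitudes and their realizations}\label{sec:amplitudes}

We consider neutral particles of a single mass $m>0$, with momenta $p(\te)=m(\cosh\te,\sinh\te)$. For an operator $S$ on $\C^N\ot\C^N$ we write $S^{\alpha\beta}_{\alpha'\beta'}=(e_\alpha\ot e_\beta,\,S\,e_{\alpha'}\ot e_{\beta'})$.

\begin{definition}\label{def:amplitude}
An \emph{amplitude} on $\C^N$ is a bounded continuous function $S$ from the strip $0\le{\rm Im}\,\te\le\pi$ to the operators on $\C^N\ot\C^N$, analytic in the interior, such that for real $\te$,
\begin{enumerate}
\item[i)] $\|S(\te)\|\le1$ (unitarity inequality),
\item[ii)] $S(\te)^*=S(-\te)$ (hermitian analyticity),
\item[iii)] $S^{\alpha\beta}_{\alpha'\beta'}(\te)=S^{\beta'\alpha'}_{\beta\alpha}(\te)$ (TCP invariance),
\item[iv)] $S^{\alpha\beta}_{\alpha'\beta'}(i\pi-\te)=S^{\alpha'\alpha}_{\beta'\beta}(\te)$ (crossing symmetry).
\end{enumerate}
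It is called \emph{factorizing} if, for real $\te,\te'$, the matrix $S(\te)$ is unitary and
\begin{equation}\label{eq:YB}
S_{12}(\te)S_{23}(\te+\te')S_{12}(\te')=S_{23}(\te')S_{12}(\te+\te')S_{23}(\te).
\end{equation}
It is called \emph{regular} if it has a bounded analytic extension to a strip $-\varepsilon<{\rm Im}\,\te<\pi+\varepsilon$, $\varepsilon>0$.
\end{definition}

On the field-theoretic side we assume very little. Let $W_R=\{x\in\R^2:x_1>|x_0|\}$ and $W_L=-W_R$.

\begin{definition}\label{def:theory}
A \emph{wedge-local theory} consists of a von Neumann algebra $\M$ on a separable Hilbert space $\Hil$, a strongly continuous unitary representation $U$ of $\R^2$, and a unit vector $\Om$, such that
\begin{enumerate}
\item[i)] the spectrum of $U$ lies in the closed forward light cone, and $m$ is an isolated eigenvalue of the mass operator,
\item[ii)] $\Om$ spans the $U$-invariant vectors and is cyclic and separating for $\M$,
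\item[iii)] $\M(x):=U(x)\M U(x)^*\subset\M$ for $x\in\overline{W_R}$.
\end{enumerate}
The theory is called \emph{local} if $\Om$ is cyclic for $\M\cap\M(x)'$ for some $x\in W_R$.
\end{definition}

Let $\Delta,J$ be the modular objects of $(\M,\Om)$. By Borchers' theorem \cite{Borchers}, the unitaries $V(\la):=\Delta^{-i\la/2\pi}$ act on the translations as the Lorentz boosts $\Lambda_\la$, and $JU(x)J=U(-x)$. We use them as the boosts of the theory. Every Haag-Kastler net with a unique vacuum, the Reeh-Schlieder and Bisognano-Wichmann properties and an isolated mass shell gives a theory in this sense, with $\M$ the algebra of $W_R$.

The eigenspace of mass $m$ has the form $\Hil_1=L^2(\R,d\te)\ot\K$, where $\K$ may be infinite-dimensional. On it, $U(x)$ multiplies by $e^{ip(\te)x}$, $V(\la)$ shifts $\te$ by $\la$, and $J$ is complex conjugation tensored with a conjugation of $\K$. Unit vectors in $\K$ will be called \emph{species}, and \emph{neutral} if they are invariant under this conjugation.

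We recall the two-particle scattering theory of wedge-local theories \cite{Hepp,BBS,Duell}. Let $f$ be a Schwartz function whose Fourier transform has compact support in a neighbourhood of the mass shell containing no other spectrum. Put $\tilde f_\tau(p)=e^{i(p_0-(p_1^2+m^2)^{1/2})\tau}\tilde f(p)$. For $F\in\M$ or $F\in\M'$, the Haag-Ruelle operators
\[
F^\tau=\int d^2x\,f_\tau(x)\,U(x)FU(x)^*,\qquad\tau\in\R,
\]
have the following properties.
\begin{itemize}
\item $F^\tau\Om\in\Hil_1$ is independent of $\tau$ and has compact rapidity support. Such vectors are dense in $\Hil_1$, both for $F\in\M$ and for $F\in\M'$.
\item The norms of $F^\tau$ and $\partial_\tau F^\tau$ are polynomially bounded in $\tau$.
\item There is a compact subset $\V$ of the open forward light cone such that restricting the integration to $x\in\tau\V$ changes $F^\tau$ and $\partial_\tau F^\tau$ by $O(|\tau|^{-n})$ in norm, for every $n$.
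\end{itemize}
Let $\xi,\eta\in\Hil_1$ have compact rapidity supports, with that of $\xi$ to the right of that of $\eta$. The collision states are defined by
\begin{equation}\label{eq:HR}
\begin{aligned}
(\eta\times\xi)_{\rm out}&=\lim_{\tau\to+\infty}G^\tau\xi, &&G\in\M',\quad G^\tau\Om=\eta,\\
(\xi\times\eta)_{\rm in}&=\lim_{\tau\to-\infty}G^\tau\xi, &&G\in\M,\quad\; G^\tau\Om=\eta,
\end{aligned}
\end{equation}
and by continuous extension. They depend isometrically on $\xi\ot\eta$, and in a local theory they are the usual Haag-Ruelle states. By covariance, there are contractions $\bS(\te)$ on $\K\ot\K$, defined for almost all $\te>0$, with
\begin{multline}\label{eq:S}
\langle(\eta'\times\xi')_{\rm out},(\xi\times\eta)_{\rm in}\rangle\\
=\int_{\te_1>\te_2}d\te_1d\te_2\,\big(\eta'(\te_2)\ot\xi'(\te_1),\,\bS(\te_1-\te_2)\,\xi(\te_1)\ot\eta(\te_2)\big).
\end{multline}
The tensor factors are thus ordered as the particles are ordered in space.

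\begin{definition}
A wedge-local theory \emph{realizes} an amplitude $S$ on $\C^N$ if it has $N$ orthonormal neutral species such that the compression of $\bS(\te)$ to the tensor square of their span is $S(\te)$, for almost all $\te>0$.
\end{definition}

We now introduce the amplitudes to be studied. Fix $k\ge3$ and write $k=2\cosh\gamma$, $\gamma>0$, and $q=e^{-2\gamma}$. Let $E$ be the operator on $\C^k\ot\C^k$ with $E^{\alpha\beta}_{\alpha'\beta'}=\delta^{\alpha\beta}\delta_{\alpha'\beta'}$. With $w=-i\gamma\te/\pi$, put
\begin{align*}
R(\te)&=\rho(w)\big(\sinh(\gamma-w)\,1+\sinh(w)\,E\big),\\
\log\rho(w)&=\log2-\gamma+\sum_{j=1}^\infty\frac{q^{2j}}{j(1+q^j)}\big(e^{2jw}+e^{2j(\gamma-w)}\big).
\end{align*}
This is the periodic $O(k)$-invariant solution of the Yang-Baxter equation \cite{HST,CV}.

Let $t=(t_1,\dots,t_k,t_1',\dots,t_k')$ be a tuple of real symmetric $(r\times r)$-matrices of norm at most one. We denote the standard basis of $\C^r\oplus\C^k\oplus\C^k$ by $A_1,\dots,A_r$, $B_1,\dots,B_k$, $C_1,\dots,C_k$. Let $S_t(\te)$ act as $R(\te)$ on the span of the $B_a\ot B_b$ and on the span of the $C_a\ot C_b$. On the remaining vectors, with $A,A'\in\C^r$, let it act as
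\begin{equation}\label{eq:St}
\begin{aligned}
B_a\ot A&\mapsto t_aA\ot B_a, & A\ot B_a&\mapsto B_a\ot t_aA,\\
C_a\ot A&\mapsto t_a'A\ot C_a, & A\ot C_a&\mapsto C_a\ot t_a'A,\\
B_a\ot C_b&\mapsto C_b\ot B_a, & C_b\ot B_a&\mapsto B_a\ot C_b,\\
A\ot A'&\mapsto A'\ot A.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:St}
$S_t$ is a regular amplitude. If $t_a^2=t_a'^2=1$ and $[t_a,t_b']=0$ for all $a,b$, it is factorizing.
\end{lemma}
\begin{proof}
The series for $\log\rho$ converges uniformly on closed substrips of $-\gamma<{\rm Re}\,w<2\gamma$. Hence $R$ is analytic and bounded on closed substrips of $-\pi<{\rm Im}\,\te<2\pi$. We have $\rho(\gamma-w)=\rho(w)$ and $\overline{\rho(w)}=\rho(\bar w)$, and summing the logarithmic series gives
\[
\rho(w)\rho(-w)=\frac{4q}{(1-qe^{2w})(1-qe^{-2w})}=\frac1{\sinh(\gamma-w)\sinh(\gamma+w)}.
\]
Together with $E^2=kE$, this yields $R(\te)^*=R(-\te)=R(\te)^{-1}$. The index permutation in Definition~\ref{def:amplitude}~iii) fixes $1$ and $E$. The one in iv) exchanges them, while $\te\mapsto i\pi-\te$ corresponds to $w\mapsto\gamma-w$. So $R$ is an amplitude. It satisfies \eqref{eq:YB} because of the Temperley-Lieb relations $E_{12}E_{23}E_{12}=E_{12}$, $E_{23}E_{12}E_{23}=E_{23}$ \cite{Baxter}. The constant part \eqref{eq:St} satisfies i)--iv) since the $t_a,t_a'$ are real symmetric contractions.

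Under the additional assumptions, $S_t(\te)$ is unitary. Let $S_0$ be the amplitude obtained by replacing all $t_a,t'_a$ by $1$. It satisfies \eqref{eq:YB}, since particles from different groups are simply flipped. Put $\pi(A_i)=1$, $\pi(B_a)=t_a$, $\pi(C_a)=t_a'$. Define a unitary $Z$ on the threefold tensor product as follows: in a tensor $e_{\alpha_1}\ot e_{\alpha_2}\ot e_{\alpha_3}$ of basis vectors, a factor of type $A$ in position $j$ is multiplied by $\pi(e_{\alpha_1})\cdots\pi(e_{\alpha_{j-1}})$.

The product of the $\pi$'s of two neighbouring factors is preserved by $S_t$. For $B_a\ot B_b$ and $C_a\ot C_b$ this follows from $t_a^2=t_a'^2=1$, for $B_a\ot C_b$ from $[t_a,t_b']=0$, and it is trivial if one factor is of type $A$. With \eqref{eq:St} it follows that $Z(S_t)_{j,j+1}Z^{-1}=(S_0)_{j,j+1}$ for $j=1,2$. Hence $S_t$ satisfies \eqref{eq:YB}.
\end{proof}

Realizability of $S_t$ will be related to the following two sets.

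\begin{definition}
A tuple $t$ belongs to $\Qc$ if there are orthogonal involutions $u_a,v_a$ on a real Hilbert space containing $\R^r$, with $[u_a,v_b]=0$ for all $a,b$, whose compressions to $\R^r$ are $t_a,t_a'$. It belongs to $\Qf$ if this space can be chosen finite-dimensional.
\end{definition}

It suffices here to have selfadjoint contractions $T_a,T_a'$ on a complex Hilbert space, with $[T_a,T_b']=0$, whose matrix elements between $r$ orthonormal vectors have real parts $t_a,t'_a$. Indeed, with the Pauli matrices $\sigma_1,\sigma_3$,
\begin{equation}\label{eq:dilation}
\begin{aligned}
u_a&=T_a\ot\sigma_3\ot1+(1-T_a^2)^{1/2}\ot\sigma_1\ot1,\\
v_a&=T_a'\ot1\ot\sigma_3+(1-T_a'^2)^{1/2}\ot1\ot\sigma_1
\end{aligned}
\end{equation}
are selfadjoint involutions with $[u_a,v_b]=0$ which compress to $T_a,T_a'$. One then passes to the underlying real Hilbert space.

\section{Transmission operators in wedge-local theories}\label{sec:transmission}

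Throughout this section we fix an arbitrary wedge-local theory. A very fast particle crossing a given state may excite it in any way. We describe this effect by an operator on all of $\Hil$, defined through an out-of-time-order correlation function of the modular flow. The relation between such correlation functions and high energy scattering is familiar from the study of shock waves \cite{ShSt}.

We write $\xi_\la=V(\la)\xi$ for vectors, $F_\la=V(\la)FV(\la)^*$ for operators, and $\ell=(1,1)\in\R^2$.

\begin{lemma}\label{lem:mixing}
Let $\xi\in\Hil$. If $F\in\M$ or $F\in\M'$, then $\|F_\la\xi\|\to\|F\Om\|\|\xi\|$ as $\la\to\infty$. If $X\in\M(s\ell)$ or $X\in\M(s\ell)'$ for some $s\in\R$, then $\|X\xi_\la\|\to\|X\Om\|\|\xi\|$ as $\la\to\infty$.
\end{lemma}
\begin{proof}
The space $\Om^\perp$ is the sum of two Poincar\'e invariant subspaces, on each of which one of the lightlike momenta $P_0\pm P_1$ is injective. The logarithm of this momentum and $V$ satisfy the Weyl relations. Hence $V$ has Lebesgue spectrum on $\Om^\perp$, and $V(\la)\to|\Om\rangle\langle\Om|$ weakly as $|\la|\to\infty$.

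For $F\in\M$ and $Y\in\M'$ it follows that
\[
\|F_\la Y\Om\|^2=\langle Y^*Y\Om,V(\la)F^*F\Om\rangle\to\|F\Om\|^2\|Y\Om\|^2,\qquad|\la|\to\infty.
\]
As $\M'\Om$ is dense, $Y\Om$ may be replaced by any $\xi$. The case $F\in\M'$ is symmetric. This proves the first claim, and the second for $s=0$, since $\|X\xi_\la\|=\|X_{-\la}\xi\|$. In general, write $X=U(s\ell)X_0U(s\ell)^*$. Then $\|X\xi_\la\|=\|X_0V(\la)U(-se^{-\la}\ell)\xi\|$, and $U(-se^{-\la}\ell)\xi\to\xi$.
\end{proof}

The next lemma shows that at large rapidity, collision states are obtained by applying a single wedge operator to the fast particle.

\begin{lemma}\label{lem:fast}
Let $\xi,\eta\in\Hil_1$ have compact rapidity supports, and let $X\in\M$, $Y\in\M'$. Then
\begin{align*}
\limsup_{\la\to\infty}\|Y\xi_\la-(\eta\times\xi_\la)_{\rm out}\|&\le\|\xi\|\,\|Y\Om-\eta\|,\\
\limsup_{\la\to\infty}\|X\xi_\la-(\xi_\la\times\eta)_{\rm in}\|&\le\|\xi\|\,\|X\Om-\eta\|.
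\end{align*}
\end{lemma}
\begin{proof}
For the first inequality, we may assume by density that $\xi=F^\tau\Om$ and $\eta=G^\tau\Om$ with $F\in\M$, $G\in\M'$. We choose one compact set $\V$ for both families. The lightlike coordinates $x_0\pm x_1$ are bounded above and away from zero on $\V$. So there is $\la_0$ with $\Lambda_\la\V-\V\subset W_R$ for all $\la\ge\la_0$.

For such $\la$ and $\tau>0$, the operators $(F^\tau)_\la$ and $\partial_\tau G^\tau$ commute once their defining integrals are restricted to $\tau\V$. The errors caused by this restriction do not depend on $\la$. Since $\partial_\tau G^\tau\Om=0$, we obtain
\[
\|\partial_\tau G^\tau\xi_\la\|=\|[\partial_\tau G^\tau,(F^\tau)_\la]\Om\|\le c\,\tau^{-2},\qquad\tau\ge1,\ \la\ge\la_0,
\]
with $c$ independent of $\la$. By \eqref{eq:HR}, $\|(\eta\times\xi_\la)_{\rm out}-G^\tau\xi_\la\|\le c/\tau$.

Let $\hat G^\tau$ be $G^\tau$ with the integral restricted to $\tau\V$, so that $\|G^\tau-\hat G^\tau\|\le c'/\tau$. For fixed $\tau>0$ and large $s>0$, we have $\tau\V\subset W_L+s\ell$. Thus $Y-\hat G^\tau\in\M(s\ell)'$, and Lemma~\ref{lem:mixing} gives
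\[
\lim_{\la\to\infty}\|(Y-\hat G^\tau)\xi_\la\|=\|\xi\|\,\|Y\Om-\hat G^\tau\Om\|\le\|\xi\|\big(\|Y\Om-\eta\|+c'/\tau\big).
\]
Letting $\tau\to\infty$ proves the first inequality.

For the second one, take $F\in\M'$, $G\in\M$ and $\tau<0$. The restricted operators again commute, and now $X-\hat G^\tau\in\M(s\ell)$ for sufficiently negative $s$. The rest of the argument is the same.
\end{proof}

Fix a translation invariant mean $\mean$ on the bounded continuous functions on $\R$ with $|\mean_\la h(\la)|\le\limsup_{\la\to+\infty}|h(\la)|$. For $\xi\in\Hil$, we define the \emph{transmission operator} $T_\xi$ by
\begin{equation}\label{eq:T}
\langle Y\Om,T_\xi X\Om\rangle=\mean_\la\langle Y\xi_\la,X\xi_\la\rangle,\qquad X\in\M,\ Y\in\M'.
\end{equation}
By Lemma~\ref{lem:mixing}, this defines a bounded operator with $\|T_\xi\|\le\|\xi\|^2$, which depends norm continuously on $\xi$.

\begin{lemma}\label{lem:T}
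\begin{enumerate}
\item[i)] For $F,X\in\M$, one has $T_{F\Om}X\Om=\Phi_F(X)\Om$, where $\Phi_F(X):=\mean_\la\,F_\la^*XF_\la\in\M$ is defined in the weak sense.
\item[ii)] $T_\xi^*=T_{J\xi}$ for all $\xi\in\Hil$.
\item[iii)] Let $f,g\in L^2(\R)$ be unit vectors of compact support, and $A,A',B$ species. If $(A'\ot B,\bS(\te)\,B\ot A)$ converges as $\te\to\infty$, its limit is $\langle g\ot A',T_{f\ot B}\,g\ot A\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) follows from $\langle YF_\la\Om,XF_\la\Om\rangle=\langle Y\Om,F_\la^*XF_\la\Om\rangle$.

ii) By invariance of $\mean$, each $T_\xi$ commutes with $V$, and hence with $\Delta^{1/2}$. As $\Phi_F(X^*)=\Phi_F(X)^*$, the operator $T_{F\Om}$ also commutes with $J\Delta^{1/2}$ on $\M\Om$. So it commutes with $J$, and by continuity every $T_\xi$ does. Using $JXJ\in\M'$ and $JYJ\in\M$, we find
\begin{align*}
\langle Y\Om,T_{J\xi}X\Om\rangle&=\mean_\la\langle JXJ\xi_\la,JYJ\xi_\la\rangle\\
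&=\langle JX\Om,T_\xi JY\Om\rangle=\langle T_\xi Y\Om,X\Om\rangle.
\end{align*}

iii) Put $\xi=f\ot B$, $\eta=g\ot A$, $\eta'=g\ot A'$. Letting $X\Om\to\eta$ and $Y\Om\to\eta'$ in \eqref{eq:T}, Lemma~\ref{lem:fast} gives
\[
\langle\eta',T_\xi\eta\rangle=\mean_\la\langle(\eta'\times\xi_\la)_{\rm out},(\xi_\la\times\eta)_{\rm in}\rangle.
\]
The claim follows from \eqref{eq:S}.
\end{proof}

\begin{proposition}\label{prop:commute}
Let $B,C$ be species with $\bS(\te)\,C\ot B=B\ot C$ for almost all large $\te$, and let $f\in L^2(\R)$ be a unit vector of compact support. Then $T_{f\ot B}$ and $T_{f\ot C}$ commute.
\end{proposition}
\begin{proof}
Put $\xi=f\ot B$ and $\zeta=f\ot C$. For large $\nu$, the unit vectors $(\zeta_\nu\times\xi)_{\rm in}$ and $(\xi\times\zeta_\nu)_{\rm out}$ have scalar product one by \eqref{eq:S}, so they coincide. Call this vector $\Psi_\nu$.

Let $0<\delta\le1$. Choose $F,G\in\M$ and $F'\in\M'$ such that $\|F\Om-\xi\|$, $\|F'\Om-\xi\|$ and $\|G\Om-\zeta\|$ are at most $\delta$. Consider the chain of vectors
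\[
FG_\nu\Om,\qquad F\zeta_\nu,\qquad\Psi_\nu,\qquad F'\zeta_\nu,\qquad F'G_\nu\Om=G_\nu F'\Om,\qquad G_\nu F\Om.
\]
By Lemmas~\ref{lem:mixing} and~\ref{lem:fast}, the distances of consecutive members have upper limits at most $2\delta$, $\delta$, $\delta$, $2\delta$, $4\delta$ as $\nu\to\infty$. These bounds do not involve the operator norms of $F,F',G$. By boost invariance, we conclude that for every fixed $\la$,
\begin{equation}\label{eq:comm}
\limsup_{\mu\to\infty}\|F_\la G_\mu\Om-G_\mu F_\la\Om\|\le10\,\delta.
\end{equation}
Moreover, the norms of both vectors converge to $\|F\Om\|\|G\Om\|\le4$.

Let $X\in\M$ and $Y\in\M'$. By \eqref{eq:T} and the definition of $\Phi_G$,
\begin{align*}
\mean_\mu\langle YF_\la G_\mu\Om,XF_\la G_\mu\Om\rangle&=\langle Y\Om,T_{G\Om}\,F_\la^*XF_\la\Om\rangle,\\
\mean_\mu\langle YG_\mu F_\la\Om,XG_\mu F_\la\Om\rangle&=\langle YF_\la\Om,\Phi_G(X)F_\la\Om\rangle.
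\end{align*}
By \eqref{eq:comm}, these two numbers differ by at most $80\,\delta\|X\|\|Y\|$. We now take the mean over $\la$. By Lemma~\ref{lem:T}~i), the first becomes $\langle Y\Om,T_{G\Om}T_{F\Om}X\Om\rangle$, and the second becomes $\langle Y\Om,T_{F\Om}T_{G\Om}X\Om\rangle$. In the limit $\delta\to0$ we obtain $\langle Y\Om,[T_\xi,T_\zeta]X\Om\rangle=0$.
\end{proof}

\begin{theorem}\label{thm:necessary}
If $S_t$ is realized by a wedge-local theory, then $t\in\Qc$.
\end{theorem}
\begin{proof}
Since $\bS(\te)$ is a contraction whose compression maps $C_b\ot B_a$ to $B_a\ot C_b$, it does so itself. Take a real unit vector $f\in L^2(\R)$ of compact support, and put $T_a=T_{f\ot B_a}$, $T'_a=T_{f\ot C_a}$. These contractions are selfadjoint by Lemma~\ref{lem:T}~ii), because the species are neutral. By Proposition~\ref{prop:commute}, $[T_a,T_b']=0$. By Lemma~\ref{lem:T}~iii), their matrix elements between the orthonormal vectors $f\ot A_i$ are the entries of $t_a,t_a'$. Now apply \eqref{eq:dilation}.
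\end{proof}

Note that the proof uses only the triviality of $B$-$C$ scattering and the high energy limits of the transmission amplitudes. Asymptotic completeness, local observables and finiteness of $\dim\K$ are not needed.

\section{Local models for regular factorizing amplitudes}\label{sec:models}

We now realize $S_t$ for $t\in\Qf$. Let $S$ be a factorizing amplitude on $\C^N$. We use the model of Lechner and Sch\"utzenhofer \cite{LS} with trivial gauge group, and first collect the facts needed from \cite{LS,AL}.

The Hilbert space is $\Hil=\bigoplus_{n\ge0}\Hil_n$, where $\Hil_n\subset L^2(\R^n)\ot(\C^N)^{\ot n}$ consists of the functions satisfying
\begin{equation}\label{eq:symmetry}
\Psi(\te_1,\dots,\te_n)=S(\te_{j+1}-\te_j)_{j,j+1}\Psi(\te_1,\dots,\te_{j+1},\te_j,\dots,\te_n)
\end{equation}
for $1\le j<n$. The right hand sides generate a unitary representation $D_n$ of the permutation group, whose mean $P_n$ is the projection onto $\Hil_n$. For $\Psi\in\Hil_{n-1}$ and $\chi\in\Hil_1$, one defines $z^\dagger(\chi)\Psi=\sqrt n\,P_n(\chi\ot\Psi)$. The adjoint $z(\chi)$ satisfies $\|z(\chi)\Psi\|\le\sqrt{n-1}\,\|\chi\|\|\Psi\|$. With $f^\pm(\te)=\tilde f(\pm p(\te))$, the field of the model is $\phi(f)=z^\dagger(f^+)+z(Jf^-)$.

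\begin{itemize}
\item[(a)] There is a wedge-local theory on $\Hil$ in which the Poincar\'e group acts by second quantization. Its commutant $\M'$ is generated by the unitaries $e^{i\phi(f)}$, with $f$ real and supported in $W_L$. Its modular objects are the boosts and the TCP operator, which acts on $\Hil_1$ by complex conjugation. See \cite[Sects.~2--4]{LS} and \cite[Sect.~3]{AL}.
\item[(b)] Write $U(s)$ for the translation by $(0,s)$. If for some $s>0$ the map
\[
\Xi(s):\M\to\Hil,\qquad X\mapsto\Delta^{1/4}U(s)X\Om,
\]
is nuclear, that is, a sum of rank one maps with summable norms, then $\Om$ is cyclic for the algebras of all sufficiently large double cones. So the theory is local. See \cite{BDL,BL,L08} and \cite[Sect.~3]{AL}.
\item[(c)] If the theory is local, it is asymptotically complete and has a factorizing scattering operator, with $\bS(\te)=S(\te)$ for $\te>0$. See \cite[Sect.~5]{LS}.
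\end{itemize}

In \cite{AL}, nuclearity of $\Xi(s)$ is derived from Hardy space estimates and an additional intertwiner property, which is established there for diagonal S-matrices. As our amplitudes are not diagonal, we give a direct proof. Its first two steps are a variant of the Hardy space estimates of \cite{L08,AL}. The third replaces the intertwiner by a counting argument.

\begin{proposition}\label{prop:nuclear}
If $S$ is a regular factorizing amplitude, then $\Xi(s)$ is nuclear for all sufficiently large $s$.
\end{proposition}
\begin{proof}
Fix $0<\kappa\le1$ such that $S$ is analytic near the strip $|{\rm Im}\,\zeta|\le\kappa$ and bounded there by some $M\ge1$. By unitarity and the three lines theorem,
\begin{equation}\label{eq:threelines}
\|S(\zeta)\|\le M^{|{\rm Im}\,\zeta|/\kappa},\qquad|{\rm Im}\,\zeta|\le\kappa.
\end{equation}
Let $X\in\M$, $\|X\|\le1$, and $n\ge1$. Put $\psi=(X\Om)_n$ and $\varphi=(U(1)X\Om)_n$, so that $\varphi=\prod_je^{-im\sinh\te_j}\,\psi$. Let $K_j=-i\,\partial/\partial\te_j$ on $L^2(\R^n)\ot(\C^N)^{\ot n}$. Then $e^{\la K_j}$ continues $\te_j$ to $\te_j-i\la$, and $\Delta^{1/2}=e^{\pi\sum_jK_j}$ on $\Hil_n$. Below, $c_0,c_1,\dots$ are constants independent of $n$, $X$ and $s$.

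\smallskip
\emph{Step 1: Continuation in the first variable.} For $\Psi\in\Hil_{n-1}$, define $h_\Psi\in\Hil_1$ by
\[
\langle\chi,h_\Psi\rangle=\langle\chi\ot\Psi,\psi\rangle=n^{-1/2}\langle z^\dagger(\chi)\Psi,X\Om\rangle,\qquad\chi\in\Hil_1.
\]
Clearly $\|h_\Psi\|\le\|\Psi\|$. Let $f$ be supported in $W_L$. Then (a) gives $\langle\phi(f)^*\Psi,X\Om\rangle=\langle\Psi,Xf^+\rangle$, and we have $\phi(f)^*\Psi=z^\dagger(Jf^-)\Psi+z(f^+)\Psi$. Therefore
\[
|\langle Jf^-,h_\Psi\rangle|\le n^{-1/2}(1+\sqrt{n-1})\|\Psi\|\|f^+\|\le2\|\Psi\|\|Jf^+\|.
\]
The support condition implies $Jf^-=\Delta^{1/2}Jf^+$. The vectors $Jf^+$ form a dense, boost invariant subspace of $\Hil_1$, and hence a core for $\Delta^{1/2}$ on $\Hil_1$. It follows that $h_\Psi$ lies in the domain of $\Delta^{1/2}$, with $\|\Delta^{1/2}h_\Psi\|\le2\|\Psi\|$.

Thus $h_\Psi$ is analytic for $-\pi<{\rm Im}\,\te<0$. The Cauchy-Schwarz inequality in Fourier space gives $|h_\Psi(\te-i\kappa)|\le c_0\|\Psi\|$ for real $\te$. Since $h_\Psi(\te-i\kappa)\in\C^N$ depends antilinearly on $\Psi$, summation over an orthonormal basis $\{\Psi_l\}$ of $\Hil_{n-1}$ yields $\sum_l|h_{\Psi_l}(\te-i\kappa)|^2\le Nc_0^2$.

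Now $\psi=\sum_lh_{\Psi_l}\ot\Psi_l$. The function $e^{-im\sinh\te_1}$ is bounded and analytic in the same strip, and the other factors of $\varphi$ act unitarily on $\Hil_{n-1}$. Hence $\varphi$ lies in the domain of $e^{\kappa K_1}$, and
\[
\|e^{\kappa K_1}\varphi\|^2\le Nc_0^2\int d\te\,e^{-2m\sin\kappa\cosh\te}=:c_1^2.
\]

\smallskip
\emph{Step 2: Continuation to a tube.} By \eqref{eq:symmetry}, $\varphi$ equals a product of factors $S(\te_j-\te_l)$, $l<j$, applied to $\varphi(\te_j,\te_1,\dots,\te_{j-1},\te_{j+1},\dots,\te_n)$. So $\|e^{\kappa K_j}\varphi\|\le c_1M^{n-1}$ for every $j$. We also have $\|\varphi\|\le1$, and $\|\Delta^{1/2}\varphi\|\le1$ because $U(1)XU(1)^*\in\M$.

By H\"older's inequality in Fourier space, $\|e^{\sum_j\la_jK_j}\varphi\|\le c_2^n$ for all $\la$ in the convex hull of $0$, $\kappa e_1,\dots,\kappa e_n$ and $\pi\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. This hull contains the cube
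\[
\tfrac\pi2\mathbf 1+[-d,d]^n,\qquad d:=\frac{\kappa}{4n}.
\]
Indeed, a point of the cube has the form $(\frac\pi2-d)\mathbf 1+\sum_j\beta_j\kappa e_j$ with $0\le\beta_j\le\frac1{2n}$.

It follows that $H:=\Delta^{1/4}\varphi$ is analytic on the tube $\R^n+i(-d,d)^n$, and that the integral of $|H|^2$ over this tube is at most $(2d)^nc_2^{2n}$. Relation \eqref{eq:symmetry} for $H$ extends to the tube. There, each factor $S$ has norm at most $M^{1/2n}$ by \eqref{eq:threelines}. A permutation is a product of at most $n^2/2$ neighbouring transpositions, so
\begin{equation}\label{eq:compare}
|H(\zeta')|\le M^{n/4}|H(\zeta)|\quad\text{whenever $\zeta'$ is a permutation of $\zeta$}.
\end{equation}

\smallskip
\emph{Step 3: Counting cubes.} For $\bl\in\mathbb Z^n$, let $Q_\bl\subset\R^n$ be the cube with centre $d\bl$ and side length $d$. Let $b_\bl^2$ be the mean value of $|H|^2$ over the polydisc with centre $d\bl$ and radius $d$. Let $o(\bl)$ be the number of distinct permutations of $\bl$. Each point of the tube lies in at most $2^n$ of the polydiscs, so $\sum_\bl b_\bl^2\le(4/\pi d)^nc_2^{2n}$. By \eqref{eq:compare}, the $o(\bl)$ terms of this sum which belong to permutations of $\bl$ agree up to factors $M^{n/2}$. Hence
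\[
b_\bl\le c_3^n\,d^{-n/2}\,o(\bl)^{-1/2}.
\]
We expand $H$ around $d\bl$ in the monomials $((\zeta-d\bl)/d)^\nu$, $\nu\in\mathbb N_0^n$. Each of the $N^n$ components of the coefficient with index $\nu$ is a linear functional of $X$. By orthogonality of the monomials on the polydisc, it is bounded by $b_\bl\prod_j(\nu_j+1)^{1/2}$. The $L^2$-norm of the monomial on $Q_\bl$ is at most $d^{n/2}2^{-|\nu|}$. So the map $X\mapsto1_{Q_\bl}H$ has nuclear norm at most $c_4^n\,o(\bl)^{-1/2}$.

Let $s\ge2$. The $n$-particle component of $\Xi(s)X$ is
\[
H_s=e^{-(s-1)m\sum_j\cosh\te_j}H.
\]
Since $H_s$ is $D_n$-invariant,
\[
H_s=\sum_{l_1\le\dots\le l_n}o(\bl)\,P_n(1_{Q_\bl}H_s).
\]
If $g$ is supported in $Q_\bl$, only the permutations fixing $\bl$ contribute to $\langle g,P_ng\rangle$. Thus $\|P_ng\|\le o(\bl)^{-1/2}\|g\|$, and the powers of $o(\bl)$ cancel. Put $w_l=\sup\{e^{-m\cosh\te}:|\te-dl|\le d/2\}$, so that $w_l\le e^{-m}$. The nuclear norm of $X\mapsto H_s$ is then at most
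\[
c_4^ne^{-(s-2)mn}\sum_{l_1\le\dots\le l_n}w_{l_1}\cdots w_{l_n}\le c_4^ne^{-(s-2)mn}\prod_{l\in\mathbb Z}\frac1{1-w_l}.
\]
The product is bounded by $\exp\big((1-e^{-m})^{-1}\sum_lw_l\big)$, and $\sum_lw_l\le c_5/d=4c_5n/\kappa$. We arrive at the bound $(c_6e^{-sm})^n$, which is summable over $n$ for large $s$.
\end{proof}

From now on, a \emph{local integrable model} means the theory associated with a regular factorizing amplitude. By Proposition~\ref{prop:nuclear}, (b) and (c), it is local and asymptotically complete, and it has finitely many species.

\begin{theorem}\label{thm:sufficient}
If $t\in\Qf$, then $S_t$ is realized by a local integrable model.
\end{theorem}
\begin{proof}
Let $(u,v)$ be finite-dimensional commuting families of orthogonal involutions which compress to $t$. By Lemma~\ref{lem:St}, $S_{(u,v)}$ is a regular factorizing amplitude, and by (c) it is the two-particle amplitude of its model. By \eqref{eq:St}, its compression to the species $A_1,\dots,A_r$, $B_1,\dots,B_k$, $C_1,\dots,C_k$ is $S_t$.
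\end{proof}

\section{Undecidability of the inverse problem}\label{sec:undecidable}

Two disjoint sets are called \emph{recursively inseparable} if no recursive set contains the first and is disjoint from the second. We fix a deterministic Turing machine with two halting states $\mathsf q_0,\mathsf q_1$, such that the sets $I_0,I_1\subset\mathbb N$ of inputs on which it halts in these states are recursively inseparable. A machine which runs the $n$-th program on input $n$ and reports whether the output is zero has this property.

Statements like the next one go back to Gurevich \cite{Gurevich} for semigroups and to Slobodskoi \cite{Slobodskoi} for groups, see also \cite{BW}. We include a proof of the version we need.

\begin{lemma}\label{lem:group}
There are a group $\Gamma=\langle g_1,\dots,g_k\mid g_a^2=1,\ \mathcal R\rangle$, with $k\ge3$ and a finite set $\mathcal R$ of relators, and a computable sequence of words $w_n$ in the $g_a$, such that $w_n=1$ in $\Gamma$ for $n\in I_0$, and $w_n\ne1$ in some finite quotient of $\Gamma$ for $n\in I_1$.
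\end{lemma}
\begin{proof}
As in Post's construction, we write configurations of the machine as words $\#\alpha\mathsf q\beta\#$, with tape words $\alpha,\beta$, a state $\mathsf q$ and an end marker $\#$. Let $\square$ be the blank symbol. The machine is simulated by finitely many rewriting rules $L\to L'$ of the forms
\[
\mathsf qa\to a'\mathsf q',\qquad b\mathsf qa\to\mathsf q'ba',\qquad\#\mathsf qa\to\#\mathsf q'\square a',\qquad\mathsf q\#\to\mathsf q\square\#,
\]
where $\mathsf q$ is not a halting state. At most one rule applies to a given configuration, and no rule decreases the length. Applying a rule in either direction to a configuration gives a configuration.

Let $\Pi$ be the monoid generated by the above letters and one more letter $\mathsf c$. Its relations are $L=\mathsf cL'$ for all rules, and that $\mathsf c$ is central. The ring $\mathsf R=\mathbb F_2[\Pi]/(\mathsf q_0)$ is finitely presented. Let $z_n$ be the initial configuration for input $n$. If $n\in I_0$, then $z_n=0$ in $\mathsf R$.

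Let $n\in I_1$, and suppose $z_n$ reaches the halting configuration $z$ after $j$ rewriting steps. By determinism, every word equal to $z_n$ in $\Pi$ is a configuration with some number $i\le j$ of letters $\mathsf c$ inserted, and this configuration reaches $z$ in $j-i$ steps. In particular, it is not longer than $z$ and does not contain $\mathsf q_0$. So $z_n$ has only finitely many factors in $\Pi$, and $\mathsf q_0$ is not among them. The other elements of $\Pi$ span an ideal of finite codimension in $\mathbb F_2[\Pi]$ which contains $\mathsf q_0$ but not $z_n$. Thus $z_n\neq0$ in a finite quotient $\bar{\mathsf R}$ of $\mathsf R$.

Let $\Gamma$ be the Steinberg group ${\rm St}_4(\mathsf R)$. It has generators $x_{ij}(y)$, for $1\le i\neq j\le4$ and $y\in\mathsf R$, and relations
\begin{gather*}
x_{ij}(y)x_{ij}(y')=x_{ij}(y+y'),\qquad[x_{ij}(y),x_{jl}(y')]=x_{il}(yy')\quad(i\neq l),\\
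[x_{ij}(y),x_{i'j'}(y')]=1\quad(j\ne i',\ i\neq j').
\end{gather*}
By a theorem of Krsti\'c and McCool \cite[Thm.~3]{KM}, ${\rm St}_4$ of a finitely presented ring is a finitely presented group. It is generated by the finitely many elements $x_{ij}(y)$ with $y$ a letter or $y=1$. These square to $1$, and we take them as the $g_a$. The commutator relations allow us to compute a word $w_n$ representing $x_{12}(z_n)$. For $n\in I_0$ this element is trivial. For $n\in I_1$ it has non-trivial image in the finite group ${\rm GL}_4(\bar{\mathsf R})$.
\end{proof}

With this value of $k$, let $\D$ be the set of all tuples $t$ of $2k$ symmetric contractions with entries in $\{0,1\}$, of arbitrary common size $r$. Each $t\in\D$ is a finite piece of data and specifies the amplitude $S_t$.

\begin{theorem}\label{thm:main}
The following subsets of $\D$ are recursively inseparable:
\begin{enumerate}
\item[i)] the set of $t$ for which $S_t$ is realized by a local integrable model,
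\item[ii)] the set of $t$ for which $S_t$ is realized by no wedge-local theory.
\end{enumerate}
In particular, for any class of wedge-local theories which contains the local integrable models, it is undecidable whether $S_t$, $t\in\D$, is realized by a theory in this class.
\end{theorem}
\begin{proof}
We compare left and right multiplication in $\Gamma$, as in Mikhailova's construction \cite{Mikhailova}. For a word $w=g_{a_1}\cdots g_{a_l}$, write $w(t)=t_{a_1}\cdots t_{a_l}$. Let $e$ be the first basis vector of $\R^r$. Let $\D_n$ be the set of $t\in\D$ of size $r\le1+k+|w_n|+\sum_{\varrho\in\mathcal R}|\varrho|$ such that
\begin{enumerate}
\item[(1)] $t_ae=t'_ae$ is a unit vector for each $a$,
\item[(2)] $\varrho(t)e=e$ for each $\varrho\in\mathcal R$,
\item[(3)] $w_n(t)e$ is a unit vector orthogonal to $e$.
\end{enumerate}
This is a finite set which can be computed from $n$.

Let $n\in I_1$, and let $\bar\Gamma$ be a finite quotient of $\Gamma$ in which $w_n\neq1$. On the real space $\ell^2(\bar\Gamma)$, put $u_a\delta_h=\delta_{g_ah}$ and $v_a\delta_h=\delta_{hg_a}$. Compress these commuting families of involutions to the span of those $\delta_h$ for which $h$ is $1$, a generator, or a suffix of $w_n$ or of a relator. With $e=\delta_1$, this gives a tuple in $\D_n\cap\Qf$. By Theorem~\ref{thm:sufficient}, $\D_n$ meets the set i).

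Let $n\in I_0$, and suppose that some $t\in\D_n$ lies in $\Qc$, with involutions $u_a,v_a$. If $w(t)e$ is a unit vector, then none of the successive projections onto $\R^r$ decreases the norm, so $w(u)e=w(t)e$. Hence (1)--(3) also hold for $(u,v)$.

Consider the subgroup $\{w:w(u)e=e\}$ of the free product $\langle g_1,\dots,g_k\mid g_a^2=1\rangle$. It is normal, since for $w$ in it, (1) gives
\[
u_aw(u)u_ae=u_aw(u)v_ae=u_av_aw(u)e=u_av_ae=u_a^2e=e.
\]
By (2) it contains $\mathcal R$, and therefore $w_n$. This contradicts (3). So $\D_n\cap\Qc=\emptyset$, and by Theorem~\ref{thm:necessary}, $\D_n$ is contained in the set ii).

If a recursive set $\mathcal E\subset\D$ contained i) and were disjoint from ii), then $\{n:\D_n\cap\mathcal E\ne\emptyset\}$ would be a recursive set containing $I_1$ and disjoint from $I_0$. This is impossible.
\end{proof}

\section{Bounds on amplitudes}\label{sec:bounds}

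Theorem~\ref{thm:necessary} also gives concrete inequalities. The simplest one is an analogue of the bounds on quantum correlations familiar from Bell's inequalities.

\begin{proposition}\label{prop:example}
Let $r=2$. If $S_t$ is realized by a wedge-local theory, then
\[
{\rm tr}(\sigma_3t_1)+{\rm tr}(\sigma_1t_1')\le2\sqrt2.
\]
\end{proposition}
\begin{proof}
Let $u_a,v_a$ be as in the definition of $\Qc$, and put $\Theta=e_1\ot e_1+e_2\ot e_2$. The left hand side equals $\langle\Theta,(\sigma_3\ot u_1+\sigma_1\ot v_1)\Theta\rangle$. The operator appearing here has square $2$, because $\sigma_1,\sigma_3$ anticommute and $u_1,v_1$ commute. Since $\|\Theta\|^2=2$, the claim follows.
\end{proof}

The axioms of Definition~\ref{def:amplitude} only give the bound $4$. For example, let $t_a=\varepsilon\sigma_3$ and $t_a'=\varepsilon\sigma_1$ for all $a$, with $0\le\varepsilon\le1$. For $\varepsilon=1$, the amplitude $S_t$ is elastic and violates the Yang-Baxter equation. It can be realized only if $\varepsilon^2\le\frac12$, that is, if at least half of the probability in $A$-$B$ and $A$-$C$ collisions goes into other channels. In this family, a small amount of inelasticity therefore does not suffice.

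In numerical work one asks for optimal bounds rather than for exact realizability. For factorizing theories, this weaker problem is unsolvable as well. Fix $\te_0>0$, and let $f=(f_1,\dots,f_k,f_1',\dots,f_k')$ be rational symmetric $(r\times r)$-matrices, where now both $k\ge3$ and $r$ are arbitrary. Consider all factorizing amplitudes $S$, of any finite size, with real orthonormal vectors $A_i,B_a,C_a$ such that $S(\te)\,B_a\ot C_b=C_b\ot B_a$ for all $a,b$ and all real $\te$. Let ${\rm opt}(f)$ be the supremum of
\[
{\rm Re}\sum_{a,i,j}\Big(f_a^{ij}\,(A_i\ot B_a,S(\te_0)B_a\ot A_j)+f_a'^{\,ij}\,(A_i\ot C_a,S(\te_0)C_a\ot A_j)\Big)
\]
over these data.

\begin{theorem}\label{thm:opt}
One has
\begin{equation}\label{eq:opt}
{\rm opt}(f)=\sup_{t\in\Qf}\sum_a{\rm tr}(f_at_a+f_a't_a'),
\end{equation}
and the supremum is unchanged if only the amplitudes of local integrable models are admitted. No algorithm computes ${\rm opt}(f)$ from $f$ up to an error of at most $1$.
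\end{theorem}
\begin{proof}
The inequality $\ge$ in \eqref{eq:opt} follows from the models in Theorem~\ref{thm:sufficient}. For the converse, let $S$ be an admissible amplitude on $\C^N$. For a real unit vector $B$, define contractions $\tau_B(\te)$ on $\C^N$ by $(y',\tau_B(\te)y)=(y'\ot B,S(\te)B\ot y)$.

Taking the matrix element of \eqref{eq:YB} between $y'\ot C_b\ot B_a$ and $B_a\ot C_b\ot y$ gives
\[
\tau_{C_b}(\te)\,\tau_{B_a}(\te+\te')=\tau_{B_a}(\te+\te')\,\tau_{C_b}(\te).
\]
By analyticity, $\tau_{B_a}(\zeta)$ and $\tau_{C_b}(\zeta')$ commute for all $\zeta,\zeta'$ in the strip. Crossing symmetry and hermitian analyticity give $\tau_B(\te)^*=\tau_B(\te+i\pi)$ for real $\te$. So the selfadjoint parts of the $\tau_{B_a}(\te_0)$ commute with those of the $\tau_{C_b}(\te_0)$. Now \eqref{eq:dilation} proves \eqref{eq:opt}.

Suppose an algorithm as in the statement existed. By rescaling $f$, it would compute ${\rm opt}(f)$ to any precision. For fixed $k$ and $r$, the set $\Qf$ is bounded, and it is convex, as one sees by taking direct sums. By \eqref{eq:opt}, ${\rm opt}$ is its support function. So we could compute the distance of any rational point from $\Qf$. Using a sufficiently fine grid, we could then compute the supremum over $\Qf$ of any explicitly given continuous function.

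We show that this contradicts the theorem ${\rm MIP}^*={\rm RE}$ \cite{MIP}. It states that one can compute from a Turing machine a two-player nonlocal game whose value ${\rm val}^*$, the supremum of the winning probability over finite-dimensional strategies, is $1$ if the machine halts and at most $\frac12$ otherwise.

Encode the answers of a game as bit strings $\alpha\in\{0,1\}^l$. Assign $l$ involutions $u_{x,1},\dots,u_{x,l}$ to each question $x$ of the first player, and put
\[
E_x^\alpha=L^*L,\qquad L=\tfrac12\big(1+(-1)^{\alpha_l}u_{x,l}\big)\cdots\tfrac12\big(1+(-1)^{\alpha_1}u_{x,1}\big).
\]
The $E_x^\alpha$ are positive and sum to $1$ for each $x$, and every projective measurement arises in this way. Proceed likewise with involutions $v$ for the second player. The winning probability becomes $\langle e,P(u,v)e\rangle$, where $P=\sum_wc_ww$ is a computable rational combination of words of length at most some $n$ in $2k$ letters. Finite-dimensional commuting strategies give the same correlations as tensor product strategies, and complex strategies can be regarded as real ones. So ${\rm val}^*$ is the supremum of this expression over all finite-dimensional commuting families of orthogonal involutions and all unit vectors $e$.

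Let $r$ be the number of words of length at most $n$, let $e$ be the first basis vector of $\R^r$, and put $\delta(t)=\sum_{|w|\le n}(1-\|w(t)e\|^2)$. If $t$ is a compression of $(u,v)$, each projection onto $\R^r$ occurring in $w(t)e$ removes a vector of norm at most $\delta(t)^{1/2}$. Hence $\|w(u,v)e-w(t)e\|\le n\,\delta(t)^{1/2}$. Conversely, any strategy can be compressed, after adding a direct summand if necessary, to an $r$-dimensional space containing all $w(u,v)e$ with $|w|\le n$. Then $\delta(t)=0$ and the winning probability is reproduced exactly. It follows that
\[
{\rm val}^*=\sup_{t\in\Qf}\Big(\langle e,P(t)e\rangle-n\,|\delta(t)|^{1/2}\sum_w|c_w|\Big).
\]
We could thus approximate ${\rm val}^*$ and decide the halting problem.
\end{proof}

By \eqref{eq:opt}, one can compute a sequence converging to ${\rm opt}(f)$ from below, by optimizing over involutions of increasing dimension. Theorem~\ref{thm:opt} therefore excludes any effective sequence of upper bounds converging to ${\rm opt}(f)$ for all $f$, such as a hierarchy of semidefinite programs.

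\section{Conclusions}

Analyticity, crossing symmetry and the unitarity inequality do not characterize the two-particle amplitudes of two-dimensional quantum field theories, and by Theorem~\ref{thm:main}, no decidable strengthening of them does. The obstruction comes from the particles which are not being tracked. In any theory, they must complete the given transmission matrices to commuting operators, and the existence of such a completion encodes a word problem.

Three limitations should be mentioned. First, the amplitudes $S_t$ are allowed to be inelastic down to threshold, as in Definition~\ref{def:amplitude}, and their realizations contain further species of the same mass. Our results do not address the variant of the inverse problem in which the complete low energy spectrum is prescribed. Second, our models are shown to have local observables only in double cones above a minimal size. Third, the uncomputability of approximate bounds in Theorem~\ref{thm:opt} is proved for factorizing theories. For general theories, the transmission operators need not preserve the one-particle space, and we obtain only the bounds defined by $\Qc$.

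The transmission operators exist in every wedge-local theory and for every state. It would be interesting to derive analogous constraints at finite rapidity, and to apply them to the extremal $O(N)$ amplitudes of \cite{CV}.

\end{document}
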